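\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=30truemm]{geometry}
\usepackage{hyperref}

\title[Log Iitaka conjecture via configurations of points]{Log Iitaka conjecture for abundant fibrations via configurations of points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{step}{Step}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\EE}{\mathcal{E}}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\trdeg}{tr.deg}

\begin{document}

\begin{abstract}
We give a simpler proof of Hashizume's theorem on the log Iitaka conjecture for fibrations with abundant fibers. For fibers of log general type, the moduli theory of stable pairs is replaced by linear algebra on finitely many points of the generic fiber.
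\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Varieties are complex unless another ground field is named, and boundaries have rational coefficients.

The Iitaka conjecture is the inequality $\kappa(X)\geq\kappa(F)+\kappa(Y)$ for a fibration $X\to Y$ with general fiber $F$. Viehweg \cite{V1} derived it from weak positivity when $Y$ is of general type. Kawamata \cite{Ka} treated fibers with a good minimal model, and Koll\'ar \cite{Ko1} fibers of general type. For open varieties the conjecture takes the following form.

\begin{conj}\label{conj}
Let $f\colon X\to Y$ be a contraction of smooth projective varieties, and let $\Delta_X$ and $\Delta_Y$ be reduced simple normal crossing divisors with $\Supp f^*\Delta_Y\subset\Supp\Delta_X$. For a sufficiently general fiber $F$, with $\Delta_F=\Delta_X|_F$, one has
$$\kappa(X,K_X+\Delta_X)\geq\kappa(F,K_F+\Delta_F)+\kappa(Y,K_Y+\Delta_Y).$$
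\end{conj}

The following results form the background of this note.
\begin{itemize}
\item Kov\'acs and Patakfalvi \cite{KP} proved the conjecture when $K_F+\Delta_F$ is big. Fu and Xiao \cite{FX2} recently gave an analytic proof of subadditivity for klt fibers of log general type.
\item The general conjecture is announced in a preprint of OpenAI \cite{O1}. The proofs of the case without boundary in \cite{O2} and \cite{FX3} take the case of log general type fibers as an input.
\end{itemize}
We use none of them. Our purpose is to simplify the proof of a theorem of Hashizume.

\begin{thm}[{\cite[Theorem 1.2]{Ha}}]\label{thmlog}
If $K_F+\Delta_F$ is abundant, for instance if $(F,\Delta_F)$ has a good minimal model, then the inequality of Conjecture \ref{conj} holds.
\end{thm}

It follows from his main result, of which we prove both parts.

\begin{thm}[{\cite[Theorem 1.4]{Ha}}]\label{thmmain}
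Let $(X,\Delta)$ be a projective lc pair and $f\colon X\to Y$ a contraction onto a smooth variety. Assume that on a sufficiently general fiber $F$ the divisor $K_F+\Delta_F=(K_X+\Delta)|_F$ is abundant and has nonnegative Iitaka dimension. Let $M$ be a $\QQ$-divisor on $Y$ with $\kappa(Y,M)\geq0$, and put $L=K_X+\Delta+f^*(M-K_Y)$.
\begin{enumerate}
\item We have $\kappa(X,L)\geq\kappa(F,K_F+\Delta_F)+\kappa(Y,M)$.
\item Assume that $M-K_Y$ is nef and abundant, and that every projective klt pair of dimension at most $n=\dim Y-\kappa(Y,M)$ has a good minimal model or a Mori fiber space. Then $L$ is abundant.
\end{enumerate}
\end{thm}

Hashizume reduces this theorem to the following special case, which he quotes from \cite[Theorem 9.9]{KP}.

\begin{thm}\label{thmbig}
Let $f\colon X\to Y$ be a contraction of smooth projective varieties, and let $(X,\Delta)$ be a log smooth klt pair such that $K_F+\Delta_F$ is big. For every $\QQ$-divisor $M$ on $Y$ with $\kappa(Y,M)\geq 0$,
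$$\kappa(X,K_{X/Y}+\Delta+f^*M)\geq\dim F+\kappa(Y,M).$$
\end{thm}

This is the step that we replace. The proof in \cite{KP} needs proper moduli spaces of stable pairs, semipositivity for families with semi log canonical fibers, and a strengthening of Koll\'ar's ampleness lemma. The proof in \cite{FX2} needs the fixed-point metrics of \cite{FX1}, their curvature theory, and a classifying family built from Hilbert schemes and Rosenlicht quotients.

We deduce Theorem \ref{thmbig} directly from weak positivity and the existence of the log canonical model of the generic fiber. Evaluate the log pluricanonical forms of that fiber at $N$ general points. The minors of the resulting matrix are sections of line bundles on the $N$-th fiber power, and suitable ratios of minors give a field of definition for the log canonical model. If the base is already a smallest field of definition, then every rational function on the base is algebraic over these ratios. This is the source of positivity. No parameter space, stable limit or metric is constructed, and automorphism groups play no role. A comparison of differential forms (Lemma \ref{lemforms}) then handles an arbitrary base, and it also gives the passage from Theorem \ref{thmmain} to Theorem \ref{thmlog}.

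Several ideas are borrowed. The reduction of Theorem \ref{thmmain} to Theorem \ref{thmbig} is Hashizume's, who follows Hu \cite{Hu}. We reprove it in a shortened form, and it still rests on the three results recalled in Theorem \ref{thmtools}. Descent to maximal variation, the determinant section on a fiber power, and its use with weak positivity go back to Viehweg \cite{V1,V2}. Drawing positivity from a projective embedding of the fibers is the principle behind the ampleness lemmas of \cite{V2,Ko2,KP}. Lowering coefficients in order to detect the boundary appears in \cite{KP}, and pulling back sections from a family of maximal variation is also the plan of \cite{KP,FX2}. The ratios of minors are variants of the classical invariants of point sets \cite{DO}. What appears to be new is their use as a field of definition, in Lemma \ref{lemconf} and Step \ref{stepcount} of Proposition \ref{propmax}.

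Section \ref{sec2} states the quoted results and proves three elementary lemmas. Section \ref{sec3} contains the proofs of the theorems.

\section{Preliminaries}\label{sec2}

Our terminology for pairs is that of \cite{KM}. A {\em contraction} is a surjective morphism of normal projective varieties with connected fibers. A subvariety is {\em horizontal} if it dominates the base and {\em vertical} otherwise; a divisor is horizontal if all its components are. The subscript $\eta$ denotes the generic fiber. A {\em sufficiently general} fiber lies over a point outside countably many proper closed subsets, and Iitaka dimensions on it agree with those on the generic fiber. A divisor is {\em $\QQ$-effective} if it is $\QQ$-linearly equivalent to an effective one.

\begin{defn}[Abundant divisor]
Let $D$ be a $\QQ$-Cartier divisor on a normal projective variety $X$. Its {\em numerical dimension} $\kappa_\sigma(X,D)$ is the largest integer $j\geq0$ such that $\limsup_m h^0(X,\lfloor mD\rfloor+A)/m^j>0$ for some Cartier divisor $A$, or $-\infty$ if there is no such $j$. We call $D$ {\em abundant} if $\kappa(X,D)=\kappa_\sigma(X,D)$.
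\end{defn}

\begin{rem}\label{remdim}
We use the following standard properties \cite[II.3 and V.2]{Na}. One has $\kappa\leq\kappa_\sigma$. Neither decreases when a $\QQ$-effective divisor is added. Both are unchanged by positive multiples, by surjective pullback, and by adding an effective exceptional divisor to a birational pullback. For a contraction $X\to Z$ with sufficiently general fiber $G$, one has
\begin{equation}\label{eqeasy}
\kappa_\sigma(X,D)\leq\kappa_\sigma(G,D|_G)+\dim Z.
\end{equation}

By a {\em log smooth model} of an lc pair we mean a log resolution, with the positive part of the crepant pullback as boundary. It is klt if the original pair is. Passing to it changes neither $\kappa$ nor $\kappa_\sigma$ of the divisors in Theorem \ref{thmmain}.
\end{rem}

A torsion-free coherent sheaf $\EE$ on a smooth projective variety is {\em weakly positive} if, for every ample divisor $H$ and integer $a>0$, there is $b>0$ such that $(\Sym^{ab}\EE)^{**}(bH)$ is generated by global sections at the generic point. If $\EE$ has rank $r>0$, taking determinants shows that $\det\EE+\frac raH$ is $\QQ$-effective for all $a$. So $\det\EE$ is pseudo-effective.

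\begin{thm}[Weak positivity; {\cite[Theorem 1.1]{F2}}, after \cite{V1,Ca}]\label{thmwp}
Let $h\colon W\to S$ be a surjective morphism of smooth projective varieties, $(W,B)$ an lc pair, and $m$ a positive integer with $mB$ integral. Then $h_*\OO_W(m(K_{W/S}+B))$ is weakly positive.
\end{thm}

We apply it to morphisms that need not be proper.

\begin{lem}\label{lemwp}
Let $h\colon W\to S$ be a smooth morphism from a quasi-projective variety to a smooth projective variety, with $W_\eta$ projective. Let $B\geq0$ be a $\QQ$-divisor such that $(W_\eta,B_\eta)$ is lc and $mB$ is integral. Then $h_*\OO_W(m(K_{W/S}+B))$ has a weakly positive coherent subsheaf with the same generic stalk.
\end{lem}

\begin{proof}
Take a projective compactification of $W$ over $S$ and a log resolution $W_1$ of it. Let $B_1$ be the horizontal part of the sum of the strict transform of $B$ and the reduced exceptional divisor. Then $(W_1,B_1)$ is lc. The direct image of $\OO_{W_1}(m(K_{W_1/S}+B_1))$ is contained in the given sheaf. The generic stalks agree because $(W_\eta,B_\eta)$ is projective and lc. Apply Theorem \ref{thmwp}.
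\end{proof}

The next definition is that of the canonical divisor of the foliation by fibers; see \cite{Dr} for its use together with weak positivity.

\begin{defn}[Relative forms]
Let $f\colon X\dashrightarrow Y$ be a dominant rational map of relative dimension $d$, with $X$ normal. A {\em relative form} is an element of the one-dimensional $\CC(X)$-vector space $\Omega^d_{\CC(X)/\CC(Y)}$. For a prime divisor $E$ on $X$, the forms $du_1\wedge\dots\wedge du_d$ with $u_i\in\OO_{X,E}$ generate a free $\OO_{X,E}$-module of rank one, whose elements we call {\em regular along $E$}. This defines the divisor $K_f$ of a nonzero relative form. Where $f$ is a smooth morphism to a smooth variety, $K_f=K_{X/Y}$.
\end{defn}

Let $f\colon X\to Y$ be a contraction of smooth projective varieties and $\KK'$ a finite extension of $\KK=\CC(Y)$. The corresponding {\em base change} consists of the normalization $\pi\colon X'\to X$ in the field $\CC(X)\otimes_\KK\KK'$, a smooth projective model $\tau\colon Y'\to Y$ of $\KK'$, and the induced map $f'\colon X'\dashrightarrow Y'$. The morphism $\pi$ is finite, and it is \'etale over a dense open subset of $Y$.

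\begin{lem}\label{lemforms}
With compatible choices of canonical divisors, the following hold.
\begin{enumerate}
\item For any dominant rational map from a normal variety, every relative form $d\log u_1\wedge\dots\wedge d\log u_d$, where the $u_i$ are nonzero rational functions, is regular along every vertical prime divisor $E$.
\item For a base change as above, $K_{f'}=\pi^*K_f$.
\item If $f$ is a contraction of smooth varieties and $\Delta_Y$ is a reduced simple normal crossing divisor, then $K_f+f^*(K_Y+\Delta_Y)\leq K_X+(f^*\Delta_Y)_{\rm red}$. In particular, $K_f\leq K_{X/Y}$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Choose a function $t$ on the base with $e=\ord_Et\neq0$. For $u\neq0$, the function $v=u^et^{-\ord_Eu}$ is a unit at $E$, and $d\log u=dv/(ev)$ as relative differentials.

(2) Along horizontal divisors $\pi$ is \'etale. Let $E'$ be a vertical prime divisor and $E=\pi(E')$. At the generic point of $E'$ we have $\pi^*\Omega^d_X(\log E)=\Omega^d_{X'}(\log E')$. By (1), the images of these two modules in the space of relative forms are the stalks of $\OO(\pi^*K_f)$ and $\OO(K_{f'})$.

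(3) Wedge a regular $d$-form on $X$ with the pullback of a local generator of $\OO_Y(K_Y+\Delta_Y)$. The result depends only on the induced relative form. It has at most logarithmic poles, and these lie on $f^{-1}(\Delta_Y)$.
\end{proof}

\begin{lem}\label{lemcodim}
\begin{enumerate}
\item Let $X\dashrightarrow Y$ be a dominant rational map of normal projective varieties. On every sufficiently high resolution of $Y$, each prime divisor of $X$ has image of codimension at most one.
\item Every contraction of smooth projective varieties has a base change such that $f'$ is a smooth morphism on an open set $U\subset X'$ which contains the generic fiber and has complement of codimension at least two.
\end{enumerate}
\end{lem}

\begin{proof}
(1) By generic flatness, only finitely many prime divisors $E$ have image of codimension at least two in $Y$. For each of them, the restriction of $\ord_E$ to $\CC(Y)$ is a discrete valuation whose residue field has transcendence degree at least $\dim E-(\dim X-\dim Y)=\dim Y-1$. After blowing up $Y$ its center is a divisor \cite[Lemma 2.45]{KM}.

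(2) Take $Y_1\to Y$ as in (1). Each vertical prime divisor $E\subset X$ dominates a prime divisor $P_E\subset Y_1$, with some ramification index $e_E$. By generic smoothness, almost all $e_E$ equal $1$; let $e$ be a common multiple of them. Choose $t\in\KK$ of order one along every $P_E$ with $e_E>1$. Put $\KK'=\KK(t^{1/e})$, and let $Y'$ dominate $Y_1$. By Abhyankar's lemma \cite[Tag 0BRM]{St}, each vertical prime divisor of $X'$ has ramification index one over a prime divisor of $Y'$. So $f'$ is smooth at its generic point. Let $U$ be the smooth locus of $f'$.
\end{proof}

The remaining three results serve only to reduce Theorem \ref{thmmain} to Theorem \ref{thmbig}.

\begin{thm}\label{thmtools}
Let $(X,\Delta)$ be a projective lc pair and $g\colon X\to Z$ a contraction with sufficiently general fiber $G$.
\begin{enumerate}
\item {\rm(\cite[V.4.1]{Na}, \cite{F3})} If $X$ and $Z$ are smooth and $A$ is an ample $\QQ$-divisor on $Z$, then $\kappa_\sigma(X,K_{X/Z}+\Delta+g^*A)\geq\kappa_\sigma(G,K_G+\Delta_G)+\dim Z$.
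\item {\rm(\cite[Theorem 1.1]{HX})} Suppose that $(X,\Delta)$ is dlt and all its lc centers dominate $Z$. If it has a good minimal model over a dense open subset of $Z$, then it has one over $Z$.
\item {\rm(\cite[Corollary 3.2]{FG}, after \cite{Am})} If all lc centers dominate $Z$ and $K_X+\Delta$ is $\QQ$-linearly a pullback from $Z$, then $K_X+\Delta\sim_\QQ g^*(K_Z+\Psi)$ for some klt pair $(Z,\Psi)$.
\end{enumerate}
\end{thm}

The gap in \cite[V.4.1]{Na} discussed in \cite[Remark 3.8]{F3} concerns the growth of sections on the base. It does not arise in (1), where $A$ is ample.

\section{Proof of Theorem \ref{thmbig}, Theorem \ref{thmmain} and Theorem \ref{thmlog}}\label{sec3}

We begin with the linear algebra. Let $\Sigma\subset\mathbb{P}^{r-1}$ be a variety over an algebraically closed field $\Omega$. Let $V$ be the space of linear forms and $V'\subset V$ a subspace of dimension $r'>0$. Given $N\geq r$ points $x_1,\dots,x_N\in\Sigma(\Omega)$, choose vectors representing them and bases of $V$ and $V'$. Evaluation gives an $r\times N$ matrix and an $r'\times N$ matrix. Write $[I]$ and $[J]'$ for their maximal minors, where $I,J\subset\{1,\dots,N\}$, $|I|=r$ and $|J|=r'$. Call a Laurent monomial $\prod[I]^{a_I}\prod([J]')^{b_J}$ {\em balanced} if
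$$\sum_Ia_I=\sum_Jb_J=0\qquad\text{and}\qquad\sum_{I\ni i}a_I+\sum_{J\ni i}b_J=0\quad\text{for every }i.$$
The cross-ratio of four points of $\mathbb{P}^1$ is the basic example.

\begin{lem}\label{lemconf}
Suppose that all these minors are nonzero, and that for some $e$ the forms of degree $e$ vanishing at $x_1,\dots,x_N$ cut out $\Sigma$. If the values of all balanced monomials lie in an algebraically closed subfield $k\subset\Omega$, then $\Sigma$ and $V'$ are defined over $k$ in suitable coordinates.
\end{lem}

\begin{proof}
The minors form an $\Omega$-point of a torus $\mathbb{T}$ with one coordinate for each $I$ and each $J$. Rescaling the $N$ vectors and the two bases acts through a subtorus $\mathbb{T}_0$, and the balanced monomials are exactly the characters of $\mathbb{T}/\mathbb{T}_0$. So the image of our point in $\mathbb{T}/\mathbb{T}_0$ is $k$-rational, and it lifts to $\mathbb{T}(k)$. After rescaling, all minors therefore lie in $k$.

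The minors are Pl\"ucker coordinates of the row spaces $\Lambda'\subset\Lambda\subset\Omega^N$ of the two matrices, so both row spaces are defined over $k$. Evaluation identifies $V'\subset V$ with $\Lambda'\subset\Lambda$. Use a basis of $\Lambda\cap k^N$ as coordinates on $\mathbb{P}^{r-1}$. Then $V'$ and all the $x_i$ are defined over $k$, and hence so is the space of forms of degree $e$ vanishing at the $x_i$.
\end{proof}

Let $f\colon(X,\Delta)\to Y$ be as in Theorem \ref{thmbig}, and put $\KK=\CC(Y)$. By \cite[Theorem 1.2]{BCHM}, the generic fiber has a log canonical model $(X^c,\Delta^c)$ over $\KK$. Thus $X_\eta\dashrightarrow X^c$ is a birational contraction, $\Delta^c$ is the pushforward of $\Delta_\eta$, the pair $(X^c,\Delta^c)$ is klt with $K_{X^c}+\Delta^c$ ample, and the two pairs have the same log pluricanonical forms in sufficiently divisible degrees. We say that $f$ has {\em maximal variation} if $(X^c,\Delta^c)_{\overline\KK}$ is not the base change of a pair over an algebraically closed field $k$ with $\CC\subset k\subsetneq\overline\KK$.

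\begin{prop}\label{propmax}
If $\Delta$ is horizontal and $f$ has maximal variation, then $K_f+\Delta$ is big.
\end{prop}

\begin{proof}
We may assume $\dim Y>0$. Take the base change of Lemma \ref{lemcodim} (2), which does not change the geometric generic fiber. From now on write $f\colon U\to S$ for the resulting smooth morphism to $S=Y'$, write $\Delta$ for the pullback of the boundary, and put $\KK=\CC(S)$. By Lemma \ref{lemforms} (2), $D=K_{U/S}+\Delta$ is the pullback to $U$ of the divisor in the statement.

Fix a very ample divisor $H$ on $S$. It suffices to show that
\begin{equation}\label{eqgoal}
D-\gamma f^*H\ \text{ is $\QQ$-effective on $U$ for some rational }\gamma>0.
\end{equation}
Indeed, $D_\eta$ is big, so for $c\gg0$ the sections of a multiple of $D+cf^*H$ define a birational map. By \eqref{eqgoal} the same then holds for $D$. Sections over $U$ extend to $X'$, and bigness descends along the finite morphism $\pi$.

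\begin{step}[The minors]
Choose $m$ large and divisible. Then $m\Delta$ is integral, $V=H^0(U_\eta,mD_\eta)$ embeds $X^c$ in $\mathbb{P}^{r-1}_\KK$, and $\Supp\Delta^c$ is cut out on $X^c$ by the subspace $V'\subset V$ of sections vanishing on it. Let $P$ be the reduced sum of the components of $\Delta$ that are not contracted on $X^c$. Then $V'=H^0(U_\eta,(mD-P)_\eta)$, and
$$mD-P=m\bigl(K_{U/S}+\Delta-\tfrac1mP\bigr),\qquad 0\leq\Delta-\tfrac1mP\leq\Delta.$$
So Lemma \ref{lemwp} gives weakly positive subsheaves $\EE$ and $\EE'$ of $f_*\OO_U(mD)$ with generic stalks $V$ and $V'$.

Choose $e\geq1$ such that $X^c$ is cut out by forms of degree $e$, and put $N=\dim\Sym^eV$. Let $h\colon W\to S$ be the $N$-fold fiber product of $U$ over $S$, with projections $p_i$. The morphism $h$ is smooth with geometrically irreducible generic fiber, so $W$ is a smooth variety. Put
$$\Delta_W=\sum_ip_i^*\Delta,\qquad D_W=K_{W/S}+\Delta_W=\sum_ip_i^*D.$$
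The generic fiber of $(W,\Delta_W)$ is projective, log smooth and klt.

For $|I|=r$, the determinant of the evaluation map $h^*\EE\to\bigoplus_{i\in I}\OO_W(mp_i^*D)$ is a section
$$[I]\in H^0\Bigl(W,\ m\sum_{i\in I}p_i^*D-h^*\det\EE\Bigr).$$
It is first defined over the locus where $\EE$ is locally free. It extends to $W$ because the remaining set has codimension at least two, $h$ being flat. It is nonzero because $r$ linearly independent sections have linearly independent values at $r$ general points. Define $[J]'$ in the same way from $\EE'$, and let $\Gamma$ be the sum of the zero divisors of all the $[I]$ and $[J]'$. By symmetry in the indices,
\begin{equation}\label{eqgamma}
\alpha D_W\sim\Gamma+h^*\lambda,\qquad\lambda=\tbinom Nr\det\EE+\tbinom N{r'}\det\EE',
\end{equation}
for an integer $\alpha>0$. The divisor $\lambda$ is pseudo-effective.
\end{step}

\begin{step}[Transcendence degrees]\label{stepcount}
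The balanced monomials in these sections are invertible functions on $W\setminus\Gamma$, and they form a finitely generated group. Let $R\subset\CC(W)$ be the finitely generated $\CC$-algebra that they generate. We claim that every element of $\KK$ is algebraic over the fraction field of $R$.

Put $q=\dim R$, and let $\phi_1,\dots,\phi_j\in R$ be a transcendence basis of the field $\KK(R)$ over $\KK$. Since $\trdeg_\CC\KK(R)=\dim S+j$, the claim amounts to the inequality $\dim S\leq q-j$.

A geometric point of $W_\eta\setminus\Gamma$ gives $N$ points of $X^c\subset\mathbb{P}^{r-1}$. Let $W^\circ\subset W_\eta\setminus\Gamma$ be the locus where every form of degree $e$ through these points vanishes on $X^c$. This is a maximal rank condition, so $W^\circ$ is open. It is nonempty: as long as some form through the points already chosen is nonzero on $X^c$, one more general point lowers the dimension of the space of such forms.

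The map $\phi=(\phi_1,\dots,\phi_j)\colon W^\circ\to\mathbb{A}^j_\KK$ is dominant, and $\CC^j$ is Zariski dense in $\mathbb{A}^j_\KK$. So we can choose $z\in\CC^j$ in the image of $\phi$ such that the fiber of ${\rm Spec}\,R\to\mathbb{A}^j_\CC$ over $z$ has dimension $q-j$. Take $w\in W^\circ(\overline\KK)$ with $\phi(w)=z$. Evaluation at $w$ is a $\CC$-algebra homomorphism $R\to\overline\KK$ that kills all $\phi_i-z_i$. Its image therefore lies in an algebraically closed field $k\subset\overline\KK$ with $\trdeg_\CC k\leq q-j$.

By Lemma \ref{lemconf}, in suitable coordinates $X^c_{\overline\KK}$ and $V'_{\overline\KK}$ are defined over $k$. So is $\Supp\Delta^c_{\overline\KK}$, and so is each of its components, because $k$ is algebraically closed. Hence the pair $(X^c,\Delta^c)_{\overline\KK}$ is defined over $k$. Maximal variation gives $k=\overline\KK$, so $\dim S\leq q-j$, as claimed.
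\end{step}

\begin{step}[Positivity on the fiber power]
Let $y_0,\dots,y_s\in\KK$ be a basis of $H^0(S,\OO_S(H))$. By Step \ref{stepcount}, there is a nonzero $u\in R$ such that all $uy_i$ are integral over $R$. They are then regular on the normal variety $W\setminus\Gamma$. Since $|H|$ has no base points, this means that ${\rm div}(u)\geq h^*H$ on $W\setminus\Gamma$. Hence ${\rm div}(u)+c\Gamma\geq h^*H$ on $W$ for some integer $c>0$.

By \eqref{eqgamma}, the divisor $c\alpha D_W-h^*(H+c\lambda)$ is $\QQ$-effective. As $\frac12H+c\lambda$ is big, we obtain
$$D_W\sim_\QQ\delta h^*H+\Theta$$
with $\delta>0$ rational and $\Theta\geq0$.
\end{step}

\begin{step}[Restriction to the diagonal]
The divisor $\Theta$ may contain the diagonal $U\subset W$, so we use weak positivity once more. Choose a rational $\varepsilon>0$ such that $(W,\Delta_W+\varepsilon\Theta)$ has klt generic fiber, and put
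$$D'=K_{W/S}+\Delta_W+\varepsilon\Theta\sim_\QQ(1+\varepsilon)D_W-\varepsilon\delta h^*H.$$
For $l$ sufficiently divisible, $lD'_\eta$ has a section $\sigma$ that is not identically zero on the diagonal: take the product of the $N$ pullbacks of a nonzero section of $l(1+\varepsilon)D_\eta$.

Let $\mathcal G\subset h_*\OO_W(lD')$ be given by Lemma \ref{lemwp}. Choose an integer $a$ with $al\varepsilon\delta>1$, and then $b>0$ such that $(\Sym^{ab}\mathcal G)^{**}(bH)$ is generically generated. Multiplication sends its global sections to sections of $ablD'+bh^*H$ on $W$, again by extension across codimension two. The section $\sigma^{ab}$ is a $\KK$-linear combination of these, so one of them is not identically zero on the diagonal. Restricting it, we see that
$$abl(1+\varepsilon)N\,D-b(al\varepsilon\delta-1)f^*H$$
is $\QQ$-effective on $U$.
\end{step}
This proves \eqref{eqgoal}.
\end{proof}

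\begin{proof}[Proof of Theorem \ref{thmbig}]
We may discard the vertical part of $\Delta$. Put $\KK=\CC(Y)$ and $d=\dim F$. Among the algebraically closed fields $\CC\subset k\subset\overline\KK$ over which $(X^c,\Delta^c)_{\overline\KK}$ is defined, choose one of least transcendence degree. The pair then comes from a pair $(T^c,\Delta_T^c)$ over a finitely generated subfield $\CC(S)\subset k$, where $S$ is smooth and projective. This pair is klt with ample log canonical divisor, since that can be checked over $\overline\KK$.

The two pairs become isomorphic over a finite extension $\KK'\subset\overline\KK$ of $\KK$ containing $\CC(S)$. Let $\pi\colon X'\to X$ be the corresponding base change. The isomorphism gives a dominant rational map $\rho$ from $X'$ to any projective model of $T^c$ over $S$. By resolution and Lemma \ref{lemcodim} (1), we can choose such a model $g\colon T\to S$ and a horizontal boundary $\Delta_T$ so that
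\begin{itemize}
\item $(T,\Delta_T)$ is log smooth, and its generic fiber is a log smooth model of $(T^c,\Delta_T^c)$;
\item every prime divisor of $X'$ has image of codimension at most one in $T$.
\end{itemize}
By the choice of $k$, the contraction $g$ has maximal variation. So $K_g+\Delta_T$ is big by Proposition \ref{propmax}.

Let $s$ be a section of $l(K_g+\Delta_T)$, with $l$ sufficiently divisible, viewed as a relative pluricanonical form. We claim that $\rho^*s$ is a section of $l(K_{f'}+\pi^*\Delta)$. This holds on the generic fiber, because over $\KK'$ the two generic fibers have the same log canonical model.

Let $E\subset X'$ be a vertical prime divisor and $\xi\in T$ the image of its generic point. If $\xi\notin\Supp\Delta_T$, then $\OO(K_g)$ has a generator at $\xi$ of the form
$$\theta=d\log u_1\wedge\dots\wedge d\log u_d,$$
where the $u_i$ are units. Otherwise $\xi$ is the generic point of a component $C$ of $\Delta_T$. As $C$ is horizontal, $\OO(K_g+C)$ has a generator of the same form, with $u_1$ a local equation of $C$. In both cases $s=v\theta^l$ with $v\in\OO_{T,\xi}$. Now $\rho^*v$ is regular along $E$, and so is $\rho^*\theta$ by Lemma \ref{lemforms} (1). This proves the claim.

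By Lemma \ref{lemforms} (2), for $l$ large and divisible we have found sections of $l\pi^*(K_f+\Delta)$ whose ratios generate $\CC(T)$. This field contains $d$ elements algebraically independent over $\KK'$. The ratios of sections of $lM$ generate a subfield of $\KK'$ of transcendence degree $\kappa(Y,M)$. Multiplying the two kinds of sections gives
$$\kappa(X,K_f+\Delta+f^*M)=\kappa\bigl(X',\pi^*(K_f+\Delta+f^*M)\bigr)\geq d+\kappa(Y,M).$$
Finally, $K_f\leq K_{X/Y}$ by Lemma \ref{lemforms} (3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmmain}]
\setcounter{step}{0}
Put $d=\kappa(F,K_F+\Delta_F)$ and $Q=M-K_Y$.

\begin{step}[The relative Iitaka fibration]
After passing to a log smooth model, the relative Iitaka fibration of $K_X+\Delta$ over $Y$ is a contraction $g\colon X\to Z$ with $Z$ smooth. Its sufficiently general fiber $G$ satisfies $\kappa(G,K_G+\Delta_G)=0$. If $F=f^{-1}(y)$, then $\dim Z_y=d$, and $K_F+\Delta_F-g^*A$ is $\QQ$-effective for some ample $\QQ$-divisor $A$ on $Z_y$. Choose an integer $c>0$ with $K_{Z_y}+cA$ ample. Theorem \ref{thmtools} (1) and abundance give
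$$\kappa_\sigma(G,K_G+\Delta_G)+d\leq\kappa_\sigma(F,K_F+\Delta_F+cg^*A)\leq\kappa_\sigma\bigl(F,(1+c)(K_F+\Delta_F)\bigr)=d.$$
Thus $\kappa_\sigma(G,K_G+\Delta_G)=0$.

If a stratum of the $g$-horizontal part of $\lfloor\Delta\rfloor$ does not dominate $Z$, blow it up. The exceptional divisor is $g$-vertical, and the number of strata of the $g$-horizontal part drops. So we may assume that all these strata dominate $Z$. Let $\Delta^v$ be the $g$-vertical part of $\Delta$, and for small rational $t>0$ put
$$\Delta_t=\Delta-t\Delta^v,\qquad L_t=K_X+\Delta_t+f^*Q.$$
Then all lc centers of $(X,\Delta_t)$ dominate $Z$, and $\Delta_t|_G=\Delta_G$. Since $\Delta^v|_F$ does not dominate $Z_y$, the divisor $\frac12g^*A-t\Delta^v|_F$ is $\QQ$-effective for small $t$. Hence $\kappa(F,K_F+\Delta_t|_F)=d$.
\end{step}

\begin{step}[Proof of {\rm(1)}]
We first argue as in \cite{Go}. Run a $(K_X+\Delta_t)$-MMP over $Z$ with scaling of an ample divisor. After finitely many steps the log canonical divisor is a limit of movable divisors over $Z$ \cite[Theorem 2.3]{F1}. Its restriction to a sufficiently general fiber is a limit of movable divisors with $\kappa_\sigma=0$, so it is numerically trivial \cite[V.1.12]{Na}. Being $\QQ$-effective, this restriction is $\QQ$-linearly trivial. We have therefore reached a good minimal model over a dense open subset of $Z$.

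By Theorem \ref{thmtools} (2), $(X,\Delta_t)$ has a good minimal model over $Z$. Its lc centers dominate $Z$, and its log canonical divisor defines a contraction onto a variety birational over $Z$. Apply Theorem \ref{thmtools} (3) to this contraction and take a log smooth model of the result. We obtain a log smooth klt pair $(Z',\Psi)$ and a contraction $p\colon Z'\to Y$ of relative dimension $d$. By Remark \ref{remdim}, the divisors $L_t$ and $K_{Z'}+\Psi+p^*Q$ have the same $\kappa$ and the same $\kappa_\sigma$. For the same reason $K_{Z'}+\Psi$ has Iitaka dimension $d$ on a sufficiently general fiber of $p$, so it is big there. Theorem \ref{thmbig} gives
\begin{equation}\label{eqone}
\kappa(X,L)\geq\kappa(X,L_t)=\kappa(Z',K_{Z'/Y}+\Psi+p^*M)\geq d+\kappa(Y,M).
\end{equation}
\end{step}

\begin{step}[Proof of {\rm(2)}]
Take $t$ so small that \eqref{eqone} also holds for $2t$. Then $L_{2t}$ is $\QQ$-effective, and $2L_t=L+L_{2t}$ shows that $\kappa_\sigma(X,L)\leq\kappa_\sigma(X,L_t)$. So it suffices to prove that $K_{Z'}+\Psi+p^*Q$ is abundant.

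Since $Q$ is nef and abundant, on some resolution of $Y$ it becomes $\QQ$-linearly equivalent to the pullback of a nef and big divisor under a contraction \cite[Proposition 6-1-3]{KMM}. Pass to a log smooth model of $(Z',\Psi)$ that dominates this resolution. By Kodaira's lemma, $p^*Q$ is $\QQ$-linearly the sum of a semi-ample divisor and an arbitrarily small multiple of a fixed effective divisor. Hence $\Psi+p^*Q\sim_\QQ\Xi$ with $(Z',\Xi)$ klt.

Pass to a log smooth model on which the Iitaka fibration of $K_{Z'}+\Xi$ is a morphism. Its sufficiently general fiber is a klt pair with $\kappa=0$. By \eqref{eqone}, this fiber has dimension at most $\dim Z'-d-\kappa(Y,M)=n$. It cannot have a Mori fiber space, so by assumption it has a good minimal model, and thus $\kappa_\sigma=0$ on it. Now \eqref{eqeasy} gives $\kappa_\sigma(Z',K_{Z'}+\Xi)\leq\kappa(Z',K_{Z'}+\Xi)$.
\end{step}
Hence $L$ is abundant.
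\end{proof}

\begin{proof}[Proof of Theorem \ref{thmlog}]
Put $M=K_Y+\Delta_Y$. We may assume that $\kappa(Y,M)$ and $\kappa(F,K_F+\Delta_F)$ are nonnegative. Let $\Delta^h$ be the horizontal part of $\Delta_X$, and put $D=K_f+\Delta^h+f^*M$. By Lemma \ref{lemforms} (3), $D\leq K_X+\Delta_X$.

Take the base change and the open set $U\subset X'$ of Lemma \ref{lemcodim} (2). Let $X''\to X'$ be a log resolution of $(X',\pi^*\Delta^h)$ on which $f'$ becomes a morphism $f''$. Let $\Delta''$ be the horizontal part of the sum of the strict transform of $\pi^*\Delta^h$ and the reduced exceptional divisor. Then $(X'',\Delta'')$ is lc, and its sufficiently general fiber over $Y'$ has the same $\kappa$ and $\kappa_\sigma$ as $(F,\Delta_F)$.

By Lemma \ref{lemforms} (2), sections of a multiple of $K_{X''/Y'}+\Delta''+f''^*\tau^*M$ give sections of the same multiple of $\pi^*D$ on $U$, and these extend to $X'$. Theorem \ref{thmmain} (1) for $f''$ now yields
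\[
\kappa(X,K_X+\Delta_X)\geq\kappa(X',\pi^*D)\geq\kappa(F,K_F+\Delta_F)+\kappa(Y,K_Y+\Delta_Y).\qedhere
\]
\end{proof}

\end{document}
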